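\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\HH}{{\cal H}}
\newcommand{\R}{{\cal R}}

\begin{document}

\title{Zero Energy Spin Domains in $J=\pm1$ Spin Glasses: Rigorous Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $J_{ij}=\pm1$ spin glass on an $L^3$ lattice has, with
probability at least $1/(9L)$, two ground states that differ by a connected
domain whose diameter is of order $L$. On long periodic bars of odd cross
section we determine the form of the ground state overlap distribution. It is
non-trivial, the states are not ultrametric, and every fixed window looks
trivial. A hierarchy generated by macroscopic domains is established for bars
with a few missing bonds and for a layered model on the cube.
\end{abstract}
\maketitle

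In mean-field theory the states of a spin glass form an ultrametric tree and
the overlap distribution $P(q)$ is non-trivial~\cite{MF}. The droplet theory
of Fisher and Huse (FH)~\cite{FH} allows a finite region only one pair of
states. Hed, Hartmann, Stauffer and Domany (HHSD)~\cite{HHSD} proposed an
intermediate picture for the ground states (GS) of the $\pm J$ model. In it,
large spin domains flip at no cost and generate a non-ultrametric hierarchy
with non-trivial $P(q)$, while finite regions may behave as FH predict.

Their evidence came from simulations with $L\le8$, and its extrapolation is
disputed~\cite{HHD,Hartmann,PY}. Krzakala and Martin~\cite{KM} argued that the
entropy of a large wall selects one orientation of each domain, which would
make $P(q)$ trivial. For Gaussian couplings, recent simulations favor the
mean-field picture~\cite{Chilin}. The closest rigorous work is that of
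Chatterjee~\cite{Chatterjee}, also for Gaussian couplings. He proved that there
are macroscopic excitations whose energy is small compared with their surface,
and that the mean size of a critical droplet diverges. Neither statement
concerns exact degeneracy.

We know of no earlier proof of any part of the HHSD picture. Here we prove that
{\it exactly degenerate domains occur on every length scale of the cube, with a
probability that decays at most as a power.} We also prove that {\it the
proposed overlap structure holds in the unmodified model on long bars.} We do
not decide whether $P(q)$ is trivial for the isotropic model on the cube.

{\it The model:} The energy is
\begin{equation}
\HH=-\sum_{e}J_eS_e ,\qquad S_e=S_iS_j\ \text{ for } e=\langle ij\rangle .
\end{equation}
The $N$ sites form a hypercubic lattice in $d\ge2$ dimensions, periodic in all
directions, with all sides at least 3. The $J_e$ are independent fair signs.
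Given $J$, replicas $S^1,S^2,\dots$ are drawn independently and uniformly from
the GS, and $q_{\mu\nu}=N^{-1}\sum_iS_i^\mu S_i^\nu$. The symbols $\Prob$ and
$\E$ refer to all the randomness, and a random $o(1)$ tends to zero in
probability. Distances are measured in the maximum norm.

The {\bf wall} $\partial D$ of a set $D$ consists of the bonds with exactly one
end in $D$. We call $D$ a {\bf zero energy domain} if $D$ and its complement are
nonempty and connected, and reversing $D$ turns some GS into another GS.

{\it Summary of the main results:}

1. {\it Cubes.} Let $N=L^d$ and let $r$ be an integer with $1\le r\le L/6$. Fix
two sites $x,y$ at distance $3r$ along an axis. Let $Q_j$ be the cube of radius
$j$ around $x$, and put $B=\bigcup_{j=r}^{2r-1}\partial Q_j$. Let $W$ count the
bonds of $B$ that lie on the wall of some zero energy domain separating $x$
from $y$. Then
\begin{equation}
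\E\sqrt W\ \ge\ \sqrt r/5 .
\label{eq:root}
\end{equation}
If $W>0$, there is a zero energy domain which, like its complement, has diameter
at least $r$. This has probability
\begin{equation}
\Prob(W>0)\ \ge\ \frac{1}{5\sqrt{2d}\,(4r)^{(d-1)/2}} .
\label{eq:prob}
\end{equation}
For $d=3$ and $r=\lfloor L/6\rfloor$ the bound exceeds $1/(9L)$.

2. {\it Bars.} Take a lattice $L^{d-1}\times M$ with $L\ge3$ odd and fixed, and
let $M\to\infty$. There are constants $q_*,c>0$, depending only on $d$ and $L$,
with the following properties.

(a) With probability at least $\frac12-o(1)$, there are two GS that agree on one
slab and are opposite on another, both of thickness $(\frac12+o(1))M$.

(b) The disorder-averaged law of $q_{12}$ is, up to a term that tends weakly to
zero,
\begin{equation}
\frac{1-a_M}{2}\,(\delta_{q_*}+\delta_{-q_*})
+\frac{a_M}{2q_*}\,{\bf 1}_{|q|<q_*}\,dq ,
\label{eq:Pq}
\end{equation}
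where $c\le a_M\le\frac12$ for all large $M$.

(c) For large $M$, with probability at least $c$ the numbers
$|q_{12}|,|q_{13}|,|q_{23}|$ differ pairwise by at least $c$. Ultrametricity,
which requires two of them to coincide, therefore fails.

(d) The absolute overlap measured on $w$ fixed consecutive layers tends to $q_*$
in probability, when $M\to\infty$ and then $w\to\infty$.

3. {\it Hierarchy.} We say that {\bf $j$ domains generate the GS} if the lattice
splits into $j$ slabs, with volume fractions $g_1,\dots,g_j$, and each GS gives
slab $a$ an orientation $\tau_a=\pm1$, so that three conditions hold. First, a
non-vanishing fraction of the spins of slab $a$ take the same values in all GS,
up to the factor $\tau_a$. Second, the numbers of GS belonging to the $2^j$
patterns $\tau$ have ratios that are bounded in probability. Third,
\begin{equation}
q_{\mu\nu}=q_*\sum_{a=1}^j g_a\,\tau_a^\mu\tau_a^\nu+o(1).
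\label{eq:dom}
\end{equation}
In each of the next two cases there is a random $j$ such that, with probability
tending to one, either $j=0$ or $j$ domains generate the GS. Given $j$, the
$g_a$ are asymptotically the spacings of $j$ independent uniform points on a
circle of length one.

(a) The bar of Result 2, with a fixed number $k$ of uniformly chosen bonds
removed. Here $j$ is asymptotically binomial, with $k$ trials and a success
probability $b(d,L)>0$.

(b) The $L^3$ cube with even $L\to\infty$, fair $\pm1$ couplings between the
planes, and a ferromagnetic coupling $J_\parallel\ge C_0\ln L$ within each plane,
where $C_0$ is an absolute constant. Here $q_*=1$, and $j$ is asymptotically
Poisson with mean $\sqrt{2/\pi}$.

4. {\it What is not proved.} Result 1 bounds the diameter of a domain. It does not
show that its volume is of order $N$, or that its two orientations have comparable
weights. The constants of Result 2 may vanish as $L\to\infty$, so that result does
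not contradict Ref.~\cite{KM}. Result 3 concerns modified models.

{\it From one bond to two ground states:}
We first choose one GS for each $J$. Number the bonds, give the $i$th bond the
weight $\eta_e=4^{-i}$, and set $\tilde\HH=-\sum_e(1+\eta_e)J_eS_e$. No nonempty
signed sum of distinct numbers $1+\eta_e$ vanishes. Hence two configurations have
the same $\tilde\HH$ only if they are equal or opposite. Also
$|\tilde\HH-\HH|<1/3$ and $\HH$ is an integer, so the minimizer of $\tilde\HH$ is
a GS. Let $f(J)=S_xS_y$ in this selected state. Write $J^e$ for $J$ with $J_e$
reversed.

{\bf Lemma 1.} {\it If $f(J)\ne f(J^e)$, then one of the samples $J$, $J^e$ has a
zero energy domain that separates $x$ from $y$ and has $e$ on its wall.}

{\it Proof.} Let $S^\pm$ minimize $\tilde\HH$ subject to $S_e=\pm1$. These states
do not depend on $J_e$, and the selected state is one of them. The selection changes
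with $J_e$, so it is $S^+$ for $J_e=1$ and $S^-$ for $J_e=-1$. Let $D$ be the set
where they differ; this is the critical droplet of $e$~\cite{Chatterjee,NS}. It
separates $x$ from $y$, and $e\in\partial D$.

Suppose that a component of $D$ does not have $e$ on its wall. Reversing it preserves
$S_e$, and it changes $\tilde\HH(S^+)$ and $\tilde\HH(S^-)$ by opposite nonzero
amounts. One of them decreases, which is impossible. Only one end of $e$ is in $D$,
so $D$ is connected. Replacing $S^-$ by $-S^-$ shows that the complement is connected
too.

Let $u_\pm$ be the energy $\HH(S^\pm)$ with the term of $e$ omitted. Both selected
states are GS of their samples, so $|u_+-u_-|\le2$. Every site has even degree, so
$|\partial D|$ is even. Thus $u_+-u_-$ is a sum of an odd number of terms $\pm2$, and
it must equal $\pm2$. For one value of $J_e$ we then have
$\HH(S^+)-\HH(S^-)=u_+-u_--2J_e=0$. In that sample both states are GS. $\square$

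{\it Counting the large domains:}
Expand $f=\sum_A\hat f(A)J_A$, where $A$ runs over sets of bonds and
$J_A=\prod_{e\in A}J_e$. We use gauge symmetry as in Ref.~\cite{Chatterjee}. Reversing
the couplings on $\partial Q_j$ reverses the selected spins in $Q_j$. For $r\le j<2r$
it therefore changes the sign of $f$. Hence $\hat f(A)\ne0$ requires $A$ to meet each
of these $r$ disjoint walls, so $|A\cap B|\ge r$.

The next step is a form of Talagrand's square-root isoperimetric inequality; see
Ref.~\cite{EKLM} for versions with colored edges. We derive what we need. For
$0<\rho\le1$ put
\[
f_\rho=\sum_A\rho^{|A\cap B|}\hat f(A)J_A,\qquad \varphi(\rho)=\E[ff_\rho].
\]
Then $\varphi(1)=1$ and $\varphi(\rho)\le\rho^r$. With
$\partial_ef=[f(J)-f(J^e)]/2$, orthogonality of the $J_A$ gives
\begin{equation}
\rho\,\varphi'(\rho)=\sum_{e\in B}\E[\partial_ef\;\partial_ef_\rho].
\label{eq:der}
\end{equation}

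Let $\xi_e$, $e\in B$, be independent signs of mean $\rho<1$, and let $\xi_e=1$ off $B$.
One checks on each monomial that
\[
\partial_ef_\rho(J)=\frac{\rho}{1-\rho^2}\,\E_\xi\big[f(J\xi)(\xi_e-\rho)\big].
\]
The variables $(\xi_e-\rho)/\sqrt{1-\rho^2}$ are orthonormal and $|f|=1$. Bessel's
inequality therefore gives, for every $J$,
\begin{equation}
\sum_{e\in B}(\partial_ef_\rho)^2\le\frac{\rho^2}{1-\rho^2}.
\label{eq:bessel}
\end{equation}

Let $I_e$ be the indicator that $e$ is counted by $W$. The product
$\partial_ef\,\partial_ef_\rho$ has the same value at $J$ and $J^e$. By Lemma 1 it
vanishes unless $I_e=1$ in one of these samples. Its mean is thus at most
$2\E[I_e|\partial_ef_\rho|]$. We sum over $e$, and use (\ref{eq:der}),
(\ref{eq:bessel}) and the Cauchy--Schwarz inequality:
\[
\varphi'(\rho)\le\frac{2\,\E\sqrt W}{\sqrt{1-\rho^2}} .
\]
Integrate from $\cos\alpha$ to 1, with $\alpha=\sqrt{2/r}$. Since
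$\cos\alpha\le\exp(-\alpha^2/2)$, we obtain $1-\exp(-1)\le2\alpha\,\E\sqrt W$. This proves
(\ref{eq:root}).

Both ends of a bond in $B$ are at distance at least $r$ from $x$ and from $y$, which
gives the statement about diameters. Finally $W\le|B|\le2dr(4r)^{d-1}$ and
$\E\sqrt W\le\sqrt{|B|}\,\Prob(W>0)$, which give (\ref{eq:prob}).

The first-moment method used for critical droplets~\cite{Chatterjee} would give only
$\E W\ge r/2$, and hence a probability of order $r^{-(d-1)}$. Equation (\ref{eq:root}) is
stronger still when walls are thin. If $\Prob(W>0)\sim r^{-\theta}$ and
$\E[W|W>0]\sim r^{d_s}$, it implies $\theta\le(d_s-1)/2$.

{\it Cutting a bar into blocks:}
Each layer of the bar has an odd number $n=L^{d-1}$ of sites. Starting from layer 1,
group the layers into {\bf cells} of $4n+5$ layers. Fewer than $4n+5$ layers are left over
at the {\bf seam} where the ring closes. A cell is a {\bf plug} if all bonds with both ends
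in it equal $+1$. The middle layer of a plug is an {\bf anchor}.

{\bf Lemma 2.} {\it In every GS, all spins of an anchor are equal.}

{\it Proof.} Set the $4n+3$ inner layers of the plug to $+1$. At most $2n$ of the bonds
touching them are then unsatisfied, so the same bound holds in a GS. A non-uniform layer
contains an unsatisfied bond. Hence there is a uniform layer among the $2n+1$ inner layers
on each side of the anchor.

If these two layers agree, all bonds between them can be satisfied. If they disagree, each
column between them has an unsatisfied bond, and a flat wall achieves exactly this. In
both cases a GS satisfies every bond within the intermediate layers. $\square$

Each anchor thus acts as one spin. The part of the bar between consecutive anchors is a
{\bf block}. One block contains the seam, and its length is bounded in probability. The
other $m$ blocks are called ordinary. They are the first $m$ terms of an independent and
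identically distributed (iid) sequence, with geometric numbers of cells, and $m/M$ tends
in probability to a positive constant. Given $m$, they are exchangeable.

Let $E(\pm)$ be the least energy of a block when its anchors are equal or opposite. Let
$Z(\pm)$ count the minimizers with the left anchor fixed. We call $|E(+)-E(-)|$ the
{\bf gap}.

Take two configurations of a block that differ on the right anchor and not on the left.
An interior site belongs to $2d$ bonds of the block, and an anchor site to one. Since $n$
is odd, the configurations differ on an odd number of bonds. The gap is therefore one of
$2,6,10,\dots$, a parity effect familiar from domain wall calculations~\cite{Fisch}. In
particular each block has a preferred sign $\epsilon$. Define its weight by
\begin{equation}
X=\begin{cases}Z(-\epsilon)/Z(\epsilon)&\text{if the gap is 2},\\
0&\text{otherwise.}\end{cases}
\end{equation}

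A gap of 2 has positive probability. To see this, take two adjacent plugs and reverse the
$n$ bonds joining them, one at a time. This changes the sign of $E(+)-E(-)$ in steps of at
most 4, so the value $\pm2$ occurs on the way.

The ring is {\bf frustrated} if the product of all preferred signs is $-1$. Reversing the
bonds between layers $M$ and 1 changes the preferred sign of the seam block. It preserves
that block's gap and weight, and all the ordinary blocks. Frustration is therefore a fair
coin, independent of these data.

With probability tending to one, some ordinary block has gap 2. The GS are then as
follows. In an unfrustrated ring every block has its preferred sign. In a frustrated ring
exactly one block is {\bf excited}, that is, has the opposite sign. A replica excites block
$i$ with probability proportional to $X_i$. Given the anchors, the blocks are independent
and uniform over their minimizers.

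The seam block is excited with vanishing probability, since its weight is bounded in
probability while $\sum_iX_i\to\infty$. Moving the excitation between two blocks of gap 2
that are $(\frac12+o(1))m$ apart proves Result 2(a).

{\it Entropy does not pin the wall:}
The weights may have a heavy tail. If one of them dominated the rest, $P(q)$ would be
trivial by the mechanism of Ref.~\cite{KM}. The next lemma shows that, with probability
bounded below, this does not happen.

{\bf Lemma 3.} {\it There are $C\ge2$, $c_1>0$ and $t_0$ such that, for $t\ge t_0$,}
\begin{equation}
\Prob(t<X\le Ct)\ \ge\ c_1\,\Prob(X>t).
\label{eq:tail}
\end{equation}

{\it Proof.} A unit is a cell together with the $n$ bonds entering it from the left. A
block is built from its left plug by adding iid units until a plug appears. A prefix
$\omega$ is a possibly empty sequence of non-plug units. A suffix $\sigma$ is such a
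sequence followed by one plug unit. Each $\omega\sigma$ is a block.

Let $E_\sigma(s,\pm)$ be the least energy of a suffix, given the configuration $s$ of the
layer before it and the sign of its anchor. Let $\gamma(\sigma)$ be the largest number of
minimizers for any $(s,\pm)$. The values of $E_\sigma$ differ by integers of size at most
$4n$. Up to an additive constant there are thus finitely many functions $E_\sigma$, and
they divide the suffixes into finitely many classes.

Suppose that $\sigma$ and $\sigma'$ are in the same class. Then $\omega\sigma$ and
$\omega\sigma'$ have the same gap and preferred sign, and for each sign the same set of
optimal $s$. Each $Z(\pm)$ is a sum, over these $s$, of the number of minimizers of the
prefix times that of the suffix. Hence
\begin{equation}
X(\omega\sigma)\le\gamma(\sigma)\gamma(\sigma')\,X(\omega\sigma').
\label{eq:class}
\end{equation}

Fix a finite set $\R$ that contains a suffix of each class and all suffixes of one unit.
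Put $Y(\omega)=\max_{\sigma\in\R}X(\omega\sigma)$. Apply (\ref{eq:class}) to the finitely
many suffixes $v\sigma$, with $v$ a non-plug unit and $\sigma\in\R$. This gives a constant
$C\ge2$ such that $Y(\omega v)\le CY(\omega)$ for all $\omega$ and $v$.

Let $t\ge t_0=Y(\emptyset)$. If a block has $X>t$, its longest prefix has $Y>t$. Its
shortest prefix with $Y>t$ then satisfies $Y\le Ct$. So, as units are added, a first prefix
with $t<Y\le Ct$ is reached with probability at least $\Prob(X>t)$. Let $c_1$ be the least
probability of a suffix in $\R$. With conditional probability at least $c_1$, the next units
form a suffix attaining $Y$. The completed block has $t<X\le Ct$. $\square$

Choose a deterministic integer $m_0$ of order $M$ such that
$\Prob(m_0\le m\le2m_0)\to1$. Let $t$ be the largest integer power of 2 with
$\Prob(X>t)\ge1/m_0$. For large $M$, (\ref{eq:tail}) holds at this $t$. Indeed, either $X$
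is unbounded and $t\ge t_0$, or $X$ is bounded and $\Prob(X>2t)=0$. Thus
\[
\Prob(X>Ct)<1/m_0,\qquad \Prob(t<X\le Ct)\ge c_1/m_0 .
\]

None of the first $2m_0$ weights exceeds $Ct$, with probability at least
$(1-1/m_0)^{2m_0}$. Given this, each of the first $m_0$ exceeds $t$ independently, with
probability at least $c_1/m_0$. Hence, with probability bounded away from zero, the three
largest ordinary weights all lie in $(t,Ct]$.

On that event any two blocks carry at most a fraction $2C/(2C+1)$ of the total weight. So
there is $c_2>0$ such that, for large $M$,
\begin{equation}
\Prob(\text{three replicas excite distinct blocks})\ge c_2 .
\label{eq:three}
\end{equation}

{\it Overlap distribution:}
For each replica and each ordinary block, draw a minimizer with the preferred sign and with
the left anchor positive. Apart from the seam block and the excited block, a uniform GS is
obtained by multiplying these draws by the signs of the left anchors.

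Assign each anchor to the block on its right. Let $N_i$ be the number of sites of block $i$,
and let $O_i$ be the sum over them of the product of two draws. The pairs $(O_i,N_i)$ are iid
and integrable. Given the couplings, the mean of $O_i$ is a sum of squared magnetizations,
to which the anchor contributes $n$. Hence
\[
q_*=\E O_1/\E N_1>0 .
\]

By the strong law, the partial sums of $O_i$ and $N_i$ up to $m$ are linear up to a uniform
error $o(M)$. In particular $\max_{i\le m}N_i=o(M)$. In an unfrustrated ring this gives
$q_{\mu\nu}=\pm q_*+o(1)$. In a frustrated ring, let replica $\mu$ excite block $i_\mu$, and
put $U_\mu=i_\mu/m$. The product of the two replicas' anchors changes sign at $i_\mu$ and at
$i_\nu$. Therefore
\begin{equation}
q_{\mu\nu}=\pm q_*\big(1-2|U_\mu-U_\nu|\big)+o(1).
\label{eq:circle}
\end{equation}
In both cases the sign is an independent fair coin.

By exchangeability, distinct excited blocks have uniformly random distinct indices. Their
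positions $U_\mu$ are thus asymptotically independent and uniform on $[0,1]$. For two such
points, $\pm(1-2|U_1-U_2|)$ is uniform on $[-1,1]$. This proves (\ref{eq:Pq}), with $a_M$ the
probability that the ring is frustrated and two replicas excite different blocks. We have
$a_M\le\frac12$, and (\ref{eq:three}) gives the lower bound.

By (\ref{eq:circle}), $(1-|q_{\mu\nu}|/q_*)/2$ is asymptotically the distance between $U_\mu$
and $U_\nu$ on the circle. The three distances between three independent uniform points are
almost surely distinct. Together with (\ref{eq:three}) this proves Result 2(c).

The probability that an excited block meets layers $1,\dots,w$ vanishes as $M\to\infty$. The
strong law for the blocks in these layers, and translation invariance, give Result 2(d). The
global $P(q)$ is non-trivial because one wall moves, a possibility pointed out by Huse and
Fisher~\cite{HF}.

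{\it Domains and their hierarchy:}
Remove $k$ random bonds from the bar, and do not count a cell as a plug if it has lost a bond.
Lemma 2 still holds. With probability tending to one, the removed bonds lie in $k$ different
blocks, whose lengths are bounded in probability. These blocks are asymptotically iid, and
independent of their macroscopic positions, which are uniform. Let $b$ be the limiting
probability that such a block has gap zero.

We claim that $b>0$. With positive probability the removed bond joins two adjacent plugs.
Since $L$ is odd, point reflection of the cross section through the column of that bond fixes
no other column. With positive probability the other $n-1$ joining couplings are odd under
this reflection. The energy of the block is then invariant under the reflection combined with
reversal of its right half. Its gap is zero, which proves the claim.

Let $j$ be the number of blocks with gap zero. If $j\ge1$, every other block has its preferred
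sign in every GS. The anchors of each of the $j$ intervening slabs are locked together, and all
$2^j$ orientations occur. The number of GS with a given pattern is a constant times a product
of $j$ factors $Z(\pm)$. Each factor is at least 1 and is bounded in probability. The removal
affects a number of blocks that is bounded in probability, so the strong law used above gives
(\ref{eq:dom}). This proves Result 3(a).

We turn to the layered cube. Let $J_z(x)$ be the couplings between planes $z$ and $z+1$, and put
$h_z=\sum_xJ_z(x)$. Solve the lattice Poisson equation in the plane with source $J_z-h_z/L^2$.
The gradient of the solution is a flow $\phi_z$ with this divergence. On each bond, $\phi_z$ is a
linear combination of the $J_z(x)$. By Parseval's identity its squared coefficients sum to at most
\[
\frac1{L^2}\sum_{p\ne0}\frac1{4-2\cos p_1-2\cos p_2}=O(\ln L).
\]
Apply Hoeffding's inequality and a union bound. With probability tending to one, all
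$|\phi_z|\le A\ln L$ and all $|h_z|\le L\ln L$, where $A$ is an absolute constant. For every set $T$
in a plane we then have
\begin{equation}
\Big|\sum_{x\in T}J_z(x)\Big|\le\big(A\,|\partial T|+|T|/L\big)\ln L ,
\label{eq:flow}
\end{equation}
where the wall is taken within the plane.

Given a configuration, let $T_z$ be the set of minority spins in plane $z$, and reverse all these
sets. The energy within the planes falls by $2J_\parallel\sum_z|\partial T_z|$. Between planes $z$
and $z+1$, only the bonds over the symmetric difference of $T_z$ and $T_{z+1}$ change. The
isoperimetric inequality on the torus~\cite{BL} gives $|T_z|\le L|\partial T_z|$. By
(\ref{eq:flow}), the energy between the planes rises by at most $4(A+1)\ln L\sum_z|\partial T_z|$.
For $C_0>2(A+1)$, every plane of every GS is therefore uniform.

The model reduces to a ring of $L$ spins with independent couplings $h_z$. Stirling's formula gives
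$\Prob(h_z=0)\sim\sqrt{2/\pi}/L$. The zeros thus converge to a Poisson process on the circle, with mean
number $\sqrt{2/\pi}$. If there are $j\ge1$ zeros, there are exactly $2^j$ GS, obtained by reversing the
$j$ slabs independently. This proves Result 3(b). The balance is special to three dimensions, where the
$L$ positions of a flat wall compensate for the probability $L^{-(d-1)/2}$ that it costs nothing.

The tree can be read off from (\ref{eq:dom}). Order the slabs by decreasing size, and let a cluster of
level $a$ consist of the GS with given $\tau_1,\dots,\tau_a$. Two replicas that first differ at level $a$
have overlap $q_*(1-2\delta)+o(1)$, with $g_a\le\delta\le\sum_{l\ge a}g_l$. The levels are well separated
when $g_a>4g_{a+1}$ for all $a$, which has positive probability. For $j\ge3$, take one pattern and the two
obtained from it by reversing slab 2 or slab 3. Their overlaps are $q_*$ times $1-2g_2$, $1-2g_3$ and
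$1-2g_2-2g_3$. The absolute values are almost surely distinct, so the hierarchy is not ultrametric.

{\it Summary:} The $\pm J$ model on a cube has connected zero energy domains on every scale $r$, with
probability at least of order $r^{-(d-1)/2}$. On long bars of odd cross section its GS have a non-trivial,
non-ultrametric overlap structure that no fixed window can see. The hierarchy of macroscopic domains
proposed by HHSD is realized when a few bonds are removed from such a bar, and in a layered model on the
cube. Whether it survives in the isotropic cube as $L\to\infty$ remains open.

\end{document}
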